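\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf Step (#1)}.}

\begin{document}

\begin{center}
{\large\bf A Lindeberg--Feller theorem and exact rates of normal approximation\\ for multiple Poisson integrals}\\[6pt]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

{\small\noindent{\bf Abstract:} We give necessary and sufficient conditions for normalized multiple Poisson integrals of a fixed order to satisfy a Central Limit Theorem (CLT). The kernels are only assumed to be square-integrable. We also determine the Zolotarev distance to the Gaussian law up to constants depending on the order, and obtain two-sided Wasserstein and Kolmogorov bounds with optimal exponents. The role of the fourth moment is taken over by one value of the characteristic function. An application to Ornstein--Uhlenbeck L\'evy processes is included.}

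\section{Introduction}

In \cite{PSTU}, Peccati, Sol\'e, Taqqu and Utzet brought Stein's method to bear on the Malliavin calculus of a Poisson measure. They deduced a CLT for multiple integrals $F_n=I_q(f_n)$ of a fixed order $q$ such that $\E F_n^2\to1$ \cite[Theorem 5.1]{PSTU}. Besides some integrability conditions, it requires that $f_n\to0$ in $L^4$ and that the contractions $f_n\star_r^lf_n$ vanish in $L^2$. Kolmogorov bounds followed in \cite{ET,Sch}. D\"obler and Peccati \cite{DPa} then proved a Poisson version of the fourth moment theorem of \cite{NuPe}, with Wasserstein and Kolmogorov bounds of order $\sqrt{\E F^4-3}$. Their auxiliary assumptions were removed by D\"obler, Vidotto and Zheng \cite{DVZ} for the first distance, and recently by Zheng \cite{Zh} for the second.

The fourth moment bounds are void when $\E F^4=\infty$. Moreover, the known converse statements assume that the sequence $\{F_n^4\}$ is uniformly integrable: see \cite{PT} for $q=2$, \cite{LRP} for nonnegative kernels, and \cite{DPb} for the general case. Already for $q=1$, no condition on fourth moments is necessary for the CLT, and the right criterion is Lindeberg's.

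Our purpose is to find this criterion for every $q$, together with the corresponding rate, for arbitrary kernels $f\in L^2_s(\mu^q)$. Write $h_k(z_1,\dots,z_k)=\|f(z_1,\dots,z_k,\cdot)\|^2_{L^2(\mu^{q-k})}$ and
\[
\Delta(f)=\sum_{r=1}^{q-1}\|f\star_r^rf\|^2+\sum_{k=1}^q\int_{Z^k}\min(h_k,h_k^2)\,d\mu^k .
\]
This quantity is always finite. With $X\sim\mathscr N(0,1)$, we prove in Theorem \ref{T:CLT} that, if $\E F_n^2\to1$, then
\[
F_n\stackrel{\rm law}{\longrightarrow}X\quad\Longleftrightarrow\quad\Delta(f_n)\to0\quad\Longleftrightarrow\quad\E\cos(t_qF_n)\to e^{-t_q^2/2},
\]
where $t_q>0$ depends only on $q$. For $F=I_q(f)$ with unit variance, Theorem \ref{T:rates} gives the exact order of the Zolotarev distance,
\[
\zeta_2(F,X)\asymp\Delta(f)+|\E\sin F| ,
\]
and shows that the Wasserstein and Kolmogorov distances lie between $c\Delta(f)$ and $C\sqrt{\Delta(f)}$. Both ends are attained. The proofs have three ingredients:
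\begin{itemize}
\item[1.] A \textsl{truncation} of $f$ according to the size of the functions $h_k$. The discarded integral has an $L^1$ norm controlled by the \emph{square} of its $L^2$ norm.
\item[2.] A \textsl{projection inequality}, which describes the first $2q-1$ chaotic projections of a smooth function of the truncated integral.
\item[3.] A \textsl{convexity argument}, combined with a choice of the truncation level by averaging.
\end{itemize}

Since $\Delta(f)\le C(\E F^4-3)$, our upper bounds contain those of \cite{DPa,DVZ,Zh}, up to the value of the constants (ours depend on $q$, whereas theirs can be taken universal). As a by-product we obtain a Poisson counterpart to the optimal Gaussian rates of \cite{BBNP,NP15}, and a Peccati--Tudor theorem without moment assumptions. For sums of independent variables, two-sided estimates in terms of truncated moments go back to Hall \cite{Hall}. Cutting a kernel according to its partial integrals is a familiar device in the theory of $U$-statistics (see e.g.\ \cite{GLZ,LZ}). The reader may also consult \cite{AP} for Wasserstein lower bounds along suitable sequences of Poisson functionals, and \cite{MZ} for an invariance principle under a Lindeberg-type condition of order four.

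Section \ref{S:prelim} fixes the notation. Section \ref{S:trunc} describes the truncation, and Section \ref{S:bounded} establishes general inequalities for truncated integrals. The two-sided bounds are proved in Section \ref{S:bounds} and the CLTs in Section \ref{S:CLT}. Section \ref{S:OU} treats Ornstein--Uhlenbeck kernels.

\section{Preliminaries}\label{S:prelim}

We fix $q\ge1$. The letters $c,C$ denote positive constants that depend only on $q$ and may vary from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Norms without a subscript are $L^2$ norms.

\subsection{Poisson measures and Malliavin operators}

Let $\eta$ be a Poisson measure on a $\sigma$-finite space $(Z,\mathcal Z,\mu)$, and let $I_n$ be the multiple Wiener--It\^o integral with respect to $\widehat N=\eta-\mu$. We write $\CC_n=I_n(L^2_s(\mu^n))$ for the $n$th chaos, $J_n$ for the projection onto it, and $\CC_{\le d}=\CC_0\oplus\dots\oplus\CC_d$. For a functional $U=U(\eta)$ we set $D_zU=U(\eta+\delta_z)-U(\eta)$.

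The following facts can be found in \cite{Last,LP}. One has $\|I_n(f)\|^2=n!\|f\|^2$ and $D_zI_n(f)=nI_{n-1}(f(z,\cdot))$ for symmetric $f$. If $U\in L^2(\PP)$, then $J_nU=I_n(\E D^nU)/n!$, so that
\begin{equation}\label{stroock}
\E[UI_n(f)]=\langle\E D^nU,f\rangle,\qquad\|\E D^nU\|\le\sqrt{n!}\,\|U\|.
\end{equation}
If moreover $DU\in L^2(\PP\otimes\mu)$, the integration by parts formula reads
\begin{equation}\label{ibp}
k\,\E[YU]=\E\int DY\,DU\,d\mu,\qquad Y\in\CC_k.
\end{equation}

A kernel is \textsl{regular} if it is bounded and vanishes outside $E^n$ for some $E$ with $\mu(E)<\infty$. Its integral then depends only on the restriction of $\eta$ to $E$, and is bounded by a polynomial in $\eta(E)$. Regular kernels are dense.

\subsection{Contractions and partial norms}

We use everywhere symmetric versions of the kernels. For $f\in L^2_s(\mu^q)$, $g\in L^2_s(\mu^p)$ and $0\le l\le r\le p\wedge q$, put
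\[
f\star_r^lg(\gamma,x,y)=\int_{Z^l}f(z,\gamma,x)g(z,\gamma,y)\,\mu^l(dz),\qquad\gamma\in Z^{r-l},\ x\in Z^{q-r},\ y\in Z^{p-r}.
\]
When all the contractions of $|f|$ with $|g|$ are square-integrable, one has the product formula \cite[Proposition 5]{Last}
\begin{equation}\label{product}
I_q(f)I_p(g)=\sum_{r=0}^{p\wedge q}r!\binom pr\binom qr\sum_{l=0}^r\binom rlI_{p+q-r-l}\big(\widetilde{f\star_r^lg}\big),
\end{equation}
where the tilde denotes symmetrization. The (squared) \textsl{partial norms} of $f$ are
\[
h_k^f(z)=\|f(z,\cdot)\|^2=f\star_q^{q-k}f(z),\qquad z\in Z^k,\quad k=0,\dots,q.
\]
Thus $h_q^f=f^2$ and $\int h_k^f\,d\mu^k=h_0^f=\|f\|^2$. The Cauchy--Schwarz inequality, applied with $\gamma$ fixed, gives
\begin{equation}\label{CS}
\|f\star_r^lg\|^2\le\int h^f_{r-l}\,h^g_{r-l}\,d\mu^{r-l}.
\end{equation}
We call $f$ \textsl{$K$-bounded} if $h^f_k\le K^2$ everywhere, for $k=0,\dots,q$.

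Writing $h_k=h_k^f$, we define
\[
A(f)=\sum_{r=1}^{q-1}\|f\star_r^rf\|^2,\qquad B(f)=\big|\langle f\star_{q/2}^{q/2}f,f\rangle\big|\quad(B(f)=0\text{ if $q$ is odd}),
\]
\[
\Lambda(f)=\sum_{k=1}^q\int\min(h_k,h_k^{3/2})\,d\mu^k,\qquad\Delta_K(f)=A(f)+\sum_{k=1}^q\int\min(K^2h_k,h_k^2)\,d\mu^k.
\]
Then $\Delta=\Delta_1$, and $\Delta_K(f)$ increases with $K$ to $\Delta_\infty(f)=A(f)+\sum_{k=1}^q\int h_k^2\,d\mu^k$. If $\|f\|\le1$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{compare}
\Delta(f)\le A(f)+B(f)+\Lambda(f)\le C\sqrt{\Delta(f)}.
\end{equation}

\subsection{Distances and Stein's method}

Throughout, $X\sim\mathscr N(0,1)$. For a centered $U$ we write $\kappa_3(U)=\E U^3$ and $\kappa_4(U)=\E U^4-3(\E U^2)^2$. The Wasserstein distance $d_W(U,X)$ and the Zolotarev distance $\zeta_2(U,X)$ are the suprema of $|\E\varphi(U)-\E\varphi(X)|$ over smooth $\varphi$ with $\|\varphi'\|_\infty\le1$ and $\|\varphi''\|_\infty\le1$, respectively. The Kolmogorov distance is $d_K(U,X)=\sup_x|\PP(U\le x)-\PP(X\le x)|$. We shall quote the bound
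\begin{equation}\label{kol}
d_K(G,X)\le15.6\sqrt{\kappa_4(G)}\qquad\text{if }G\in\CC_q\cap L^4(\PP),\ \E G^2=1.
\end{equation}
It is proved in \cite{DPa} under assumptions satisfied by regular kernels, and in \cite{Zh} as stated.

Let $P_sw(x)=\E w(e^{-s}x+\sqrt{1-e^{-2s}}X)$ be the Ornstein--Uhlenbeck semigroup on $\R$, with generator $\LL w=w''-xw'$. Recall that $(P_sw)^{(j)}=e^{-js}P_s(w^{(j)})$.

\begin{lemma}\label{L:stein}
{\rm(i)} If $b$ is bounded and continuous and $\E b(X)=0$, then $y'-xy=b$ has a unique bounded solution, and $\|y\|_\infty+\|y'\|_\infty\le4\|b\|_\infty$.

{\rm(ii)} Let $\varphi$ be smooth, with $\varphi'$ or $\varphi''$ bounded. Then $\psi=-\int_0^\infty(P_s\varphi)'ds$ solves $\psi'-x\psi=\varphi-\E\varphi(X)$, and
\[
\|\psi'\|_\infty\le\|\varphi'\|_\infty,\qquad\|\psi''\|_\infty\le2\|\varphi'\|_\infty,\qquad\|\psi''\|_\infty+\|\psi'''\|_\infty\le8\|\varphi''\|_\infty.
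\]
\end{lemma}

\begin{proof}
Everything but the last bound is classical, see \cite[Lemma 2.4]{CGS} and \cite[Section 3.5]{NPbook}. If $\varphi''$ is bounded, then $\|\psi'\|_\infty\le\|\varphi''\|_\infty/2$. Also, $\psi''$ is bounded, because $|(P_s\varphi)'''|\le e^{-3s}(1-e^{-2s})^{-1/2}\|\varphi''\|_\infty$. Now $y=\psi''$ solves $y'-xy=\varphi''+2\psi'$. The right-hand side is then centered for the Gaussian law, and (i) applies.
\end{proof}

\section{Truncating a kernel}\label{S:trunc}

Let $F=I_q(f)$ have unit variance, and write $h_k=h_k^f$. For a nonempty $S\subset\{1,\dots,q\}$ and $z\in Z^q$, put $h_S(z)=h_{|S|}((z_i)_{i\in S})$. For $K\ge1$, define
\[
g_K=f\,\one_{\{\max_Sh_S\le K^2\}},\qquad\bar g_K=f-g_K,\qquad G_K=I_q(g_K),\qquad R_K=I_q(\bar g_K),
\]
and
\[
\theta(K)=K^2\sum_{k=1}^q\int h_k\one_{\{h_k>K^2\}}\,d\mu^k.
\]
Both kernels are symmetric. Since $h_k^{g_K}\le h_k\one_{\{h_k\le K^2\}}$, the kernel $g_K$ is $K$-bounded. Comparing supports, one sees that $\E[G_KR_K]=0$, and that $\E[R_KR_L]=\|R_L\|^2$ for $L\ge K$.

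\begin{lemma}\label{L:trunc}
For $1\le K\le M<\infty$,
\begin{gather}
K^2\|R_K\|^2\asymp\theta(K),\qquad\E|R_K|\le\frac CK\|R_K\|^2,\label{t1}\\
\Delta_\infty(g_K)+\theta(K)\asymp\Delta_K(f),\label{t2}\\
\Delta_M(f)-\Delta_K(f)=2\int_K^M\theta(L)\frac{dL}L\le C\,\E\big[R_K^2\min(R_K^2,M^2)\big].\label{t3}
\end{gather}
\end{lemma}

\begin{proof}
If $|S|=k$, then $\int f^2\one_{\{h_S>K^2\}}d\mu^q=\int h_k\one_{\{h_k>K^2\}}d\mu^k$. This gives the first part of \eqref{t1}.

For the second part, write $\bar g_K=\sum_Sf_S$ with $|f_S|\le|f|\one_{\{h_S>K^2\}}$, and let $U$ be the sign of $R_K$. By \eqref{stroock}, $\E|R_K|=\sum_S\langle\E D^qU,f_S\rangle$. For fixed $z\in Z^k$ one has $|D^k_zU|\le2^k$. Hence \eqref{stroock}, applied to $D_z^kU$, shows that the function $\E D^q_{z,\cdot}U$ has norm at most $C$ in $L^2(\mu^{q-k})$. Integrating first over the variables outside $S$, we find
\[
|\langle\E D^qU,f_S\rangle|\le C\int\sqrt{h_k}\,\one_{\{h_k>K^2\}}d\mu^k\le\frac CK\int h_k\one_{\{h_k>K^2\}}d\mu^k,
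\]
and \eqref{t1} follows.

Next, $\Delta_K(f)=A(f)+\sum_k\int h_k^2\one_{\{h_k\le K^2\}}d\mu^k+\theta(K)$. By bilinearity and \eqref{CS},
\[
\big|\sqrt{A(f)}-\sqrt{A(g_K)}\big|\le C\|\bar g_K\|\le C\sqrt{\theta(K)}.
\]
Since $h_k=h_k^{g_K}+h_k^{\bar g_K}$, we also have
\[
(h_k^{g_K})^2\le h_k^2\one_{\{h_k\le K^2\}}\le2(h_k^{g_K})^2+2K^2h_k^{\bar g_K}.
\]
Together with \eqref{t1}, these estimates prove \eqref{t2}.

The equality in \eqref{t3} is Fubini's theorem. By \eqref{t1}, there is $c_0=c_0(q)>0$ such that $c_0L\,\E|R_L|\le\|R_L\|^2/2$ for all $L\ge1$. For $L\ge K$,
\[
\|R_L\|^2=\E[R_KR_L]\le c_0L\,\E|R_L|+\big\|R_K\one_{\{|R_K|>c_0L\}}\big\|\,\|R_L\|.
\]
Therefore $\theta(L)/L\le CL\|R_L\|^2\le CL\,\E[R_K^2\one_{\{|R_K|>c_0L\}}]$, and we integrate over $L\in[K,M]$.
\end{proof}

\section{General inequalities for kernels with bounded partial norms}\label{S:bounded}

In this section $g\in L^2_s(\mu^q)$ is $K$-bounded and $G=I_q(g)$. We write $\sigma^2=\E G^2$, $\kappa_j=\kappa_j(G)$ and $\xi=\xi_z=D_zG$.

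\subsection{Moment estimates}

\begin{lemma}\label{L:mult}
If $Y\in\CC_{\le d}$, then $GY\in\CC_{\le q+d}$ and
\[
\|GY\|^2+\operatorname*{ess\,sup}_z\|\xi_zY\|^2+\int\|\xi_zY\|^2\mu(dz)\le C_{q,d}K^2\|Y\|^2.
\]
\end{lemma}

\begin{proof}
We may take $Y=I_p(y)$. By \eqref{CS}, $\|g\star_r^ly\|\le K\|y\|$, and the same holds for $|g|$ and $|y|$. So \eqref{product} applies and bounds the first term. The kernel $g(z,\cdot)$ is also $K$-bounded, which bounds the second term. For the third, \eqref{CS} gives, with $j=r-l$,
\[
\int\|g(z,\cdot)\star_r^ly\|^2\mu(dz)\le\iint h^g_{j+1}(z,\gamma)h_j^y(\gamma)\,\mu(dz)\mu^j(d\gamma)=\int h_j^gh_j^y\,d\mu^j\le K^2\|y\|^2.\qedhere
\]
\end{proof}

In particular, all the moments of $G$ are bounded in terms of $K$. If $E_n\uparrow Z$ and $\mu(E_n)<\infty$, the kernels $g\one_{E_n^q}$ are regular and $K$-bounded, and their partial norms increase to those of $g$. Their integrals converge to $G$ in $L^2$, hence in every $L^p$ with $p<\infty$. The remaining lemmas and propositions of this section pass to this limit (with Fatou's lemma for the terms containing $\xi$, and after normalizing when $\sigma=1$ is required). \emph{In their proofs we therefore assume that all kernels are regular.}

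Following the spectral approach of \cite{Led,DPa}, we use the normalized carr\'e du champ
\[
\Gamma=\sum_{k=0}^{2q-1}\Big(1-\frac k{2q}\Big)J_k(G^2),\qquad\E\Gamma=\sigma^2.
\]
Let $U$ depend only on the restriction of $\eta$ to a set $E$ of finite measure, and be bounded by a polynomial in $\eta(E)$. With $U^+=U+D_zU$, one has
\begin{equation}\label{two}
q\,\E[GU]=\E\int\xi\,(U^+-U)\,d\mu,\qquad2q\,\E[\Gamma U]=\E\int\xi^2(U^++U)\,d\mu.
\end{equation}
The first identity is \eqref{ibp}. For the second, \eqref{ibp} gives $2q\E[\Gamma U]=\E\int\{2\xi D(GU)-D(G^2)DU\}d\mu$, and the integrand equals $\xi^2(U^++U)$.

Applying \eqref{two} to $w(G)$ and $w'(G)$, where $w$ is of class $C^3$ and $w,w'$ grow polynomially, we get
\begin{equation}\label{trap}
\E[Gw(G)]-\E[\Gamma w'(G)]=\frac1q\E\int\xi\rho_w\,d\mu.
\end{equation}
Here $\rho_w=w(G+\xi)-w(G)-\frac\xi2\{w'(G)+w'(G+\xi)\}$ is the error of the trapezoidal rule, so that
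\begin{equation}\label{rho}
\rho_w=-\frac{\xi^3}2\int_0^1u(1-u)w'''(G+u\xi)\,du,\qquad|\rho_w|\le\frac{\xi^2}4\|w''\|_\infty.
\end{equation}
Set $Q=\E\int\xi^4d\mu$. The choice $w(x)=x^3$ gives an identity from \cite{DPa}:
\begin{equation}\label{Qid}
3\E[\Gamma G^2]-\E G^4=\frac Q{2q}.
\end{equation}

The first line of the next lemma is essentially contained in \cite{DPa,DPb,Zh}. We include the short proof.

\begin{lemma}\label{L:mom}
With $H=\sum_{k=1}^q\int(h_k^g)^{3/2}d\mu^k$, and constants independent of $K$,
\begin{gather}
\sum_{k=1}^{2q-1}\|J_k(G^2)\|^2\le\kappa_4,\qquad Q\le4q\kappa_4,\qquad\kappa_4\asymp\Delta_\infty(g),\label{m1}\\
|\kappa_3|+H\asymp B(g)+H,\qquad\E\int|\xi|^3d\mu\le CH.\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{product}, $J_{2q}(G^2)=I_{2q}(\widetilde{g\star_0^0g})$. Its squared norm is $2\sigma^4+q!^2\sum_{r=1}^{q-1}\binom qr^2\|g\star_r^rg\|^2$, see \cite[(5.2.12)]{NPbook}. Hence
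\begin{equation}\label{k4}
\kappa_4=\sum_{k=1}^{2q-1}\|J_k(G^2)\|^2+q!^2\sum_{r=1}^{q-1}\binom qr^2\|g\star_r^rg\|^2.
\end{equation}
This proves the first inequality. It also gives $\E[\Gamma G^2]\le\sigma^4+\kappa_4$, whence $Q\le4q\kappa_4$ by \eqref{Qid}.

As in \cite{Zh}, we apply the last bound to $D_zG\in\CC_{q-1}$ and iterate, to get $\E\int(D^kG)^4d\mu^k\le C\kappa_4$ for $k=1,\dots,q$. Since $h_k^g(z)\le\E(D_z^kG)^2$, this and \eqref{k4} show that $\Delta_\infty(g)\le C\kappa_4$. The reverse inequality follows from \eqref{k4}, \eqref{product} and \eqref{CS}.

By \eqref{product}, $\kappa_3=\E[GJ_q(G^2)]$ is a linear combination, with positive coefficients, of the numbers $\langle g\star_r^lg,g\rangle$ with $r+l=q$. The term with $l=r$ has modulus $B(g)$. If $j=r-l\ge1$, the Cauchy--Schwarz inequality with $\gamma$ fixed gives $|\langle g\star_r^lg,g\rangle|\le\int(h_j^g)^{3/2}d\mu^j$. This proves the first part of \eqref{m2}.

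Finally, let $V=I_m(v)$ have unit variance, where $1\le m<q$. Truncate $v$ at a level $L\ge1$. Markov's inequality (with the fourth moment for the truncated part and the second moment for the rest), Lemma \ref{L:trunc} and \eqref{m1} give
\[
\PP(|V|>L)\le CL^{-4}\Big(1+\sum_{k=1}^m\int\min\big(L^2h_k^v,(h_k^v)^2\big)d\mu^k\Big).
\]
Integrate against $L^2dL$, using $\int_0^\infty L^{-2}\min(L^2h,h^2)\,dL=2h^{3/2}$. By homogeneity, we obtain the Rosenthal-type bound $\E|V|^3\le C\sum_{k=0}^m\int(h_k^v)^{3/2}d\mu^k$ for any variance. It is trivial for $m=0$. Take $V=\xi_z$ and integrate in $z$.
\end{proof}

\subsection{A projection inequality}

For the rest of this section, $\sigma=1$ and $K\ge1$. The next statement says that, as far as the chaoses of order less than $2q$ are concerned, $w(G)$ behaves like the beginning of its Hermite expansion.

\begin{prop}\label{P:proj}
Let $Y\in\CC_1\oplus\dots\oplus\CC_{2q-1}$. If $w\in C^3$ has a bounded third derivative, then
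\begin{equation}\label{p1}
\Big|\E[Yw(G)]-\E w'(X)\,\E[YG]-\tfrac12\E w''(X)\,\E[YG^2]\Big|\le CK\sqrt{\kappa_4}\,\|Y\|\,\|w'''\|_\infty.
\end{equation}
If $u\in C^1$ has a bounded derivative, then
\begin{equation}\label{p2}
\big|\E[Yu(G)]-\E u'(X)\,\E[YG]\big|\le CK\sqrt{\kappa_4}\,\|Y\|\,\|u'\|_\infty.
\end{equation}
\end{prop}

\begin{proof}
By linearity we may assume that $Y\in\CC_k$ and $\|Y\|=1$. Put $\alpha=k/q\in(0,2)$.

\step{S1} We show that
\begin{equation}\label{eigen}
\big|\E[Y(\LL w+\alpha w)(G)]\big|\le C\sqrt{\kappa_4}\,\big(|w''(0)|+K\|w'''\|_\infty\big).
\end{equation}
Write $G^+=G+\xi$. By \eqref{ibp} and \eqref{two},
\begin{align*}
\E\big[Y\{kw(G)-qGw'(G)+q\Gamma w''(G)\}\big]
&=\E\int Y^+\Big\{w(G^+)-w(G)-\xi w'(G^+)+\frac{\xi^2}2w''(G^+)\Big\}d\mu\\
&\quad+\E\int Y\Big\{w(G)-w(G^+)+\xi w'(G)+\frac{\xi^2}2w''(G)\Big\}d\mu.
\end{align*}
By Taylor's formula, each brace on the right has modulus at most $|\xi|^3\|w'''\|_\infty/6$. The Cauchy--Schwarz inequality, Lemma \ref{L:mult} and the relation $\E\int(DY)^2d\mu=k$ give
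\[
\E\int|\xi|^3(|Y|+|Y^+|)\,d\mu\le\sqrt Q\,\Big\{2\Big(\int\|\xi_zY\|^2\mu(dz)\Big)^{1/2}+\Big(\int\|\xi_zD_zY\|^2\mu(dz)\Big)^{1/2}\Big\}\le CK\sqrt{\kappa_4}.
\]
It remains to replace $\Gamma$ by $1$. Since $\|\Gamma-1\|\le\sqrt{\kappa_4}$ by \eqref{m1}, the cost is at most
\[
q\sqrt{\kappa_4}\,\|Yw''(G)\|\le q\sqrt{\kappa_4}\,\big(|w''(0)|+\|w'''\|_\infty\|GY\|\big),
\]
and $\|GY\|\le CK$. This proves \eqref{eigen}.

\step{S2} Let
\[
\bar w(x)=w(x)-\E w(X)-\E w'(X)\,x-\tfrac12\E w''(X)(x^2-1),\qquad w_s=P_s\bar w.
\]
The left-hand side of \eqref{p1} is $|\E[Y\bar w(G)]|$. One has $\E w_s^{(j)}(X)=0$ for $j=0,1,2$, and $\|w_s'''\|_\infty\le e^{-3s}\|w'''\|_\infty$. Consequently,
\[
|w_s''(0)|\le e^{-3s}\|w'''\|_\infty,\qquad|w_s(x)|\le Ce^{-3s}\|w'''\|_\infty(1+|x|^3).
\]
The function $s\mapsto e^{\alpha s}\E[Yw_s(G)]$ therefore tends to zero at infinity. Its derivative is $e^{\alpha s}\E[Y(\LL w_s+\alpha w_s)(G)]$, which by \eqref{eigen} has modulus at most $Ce^{-s}K\sqrt{\kappa_4}\|w'''\|_\infty$. Integrating over $(0,\infty)$ yields \eqref{p1}.

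\step{S3} To prove \eqref{p2}, subtract a linear function from $u$ so that $\E u'(X)=0$. Let $y$ be the bounded solution of $y'-xy=u'$, and choose $w$ with $w''=y$. By Lemma \ref{L:stein}(i), $\|w''\|_\infty+\|w'''\|_\infty\le4\|u'\|_\infty$. Since $(\LL w+w)'=y'-xy=u'$ and $Y$ is centered,
\[
\E[Yu(G)]=\E[Y(\LL w+\alpha w)(G)]+(1-\alpha)\E[Yw(G)].
\]
The first term is bounded by \eqref{eigen}. The second vanishes if $k=q$. If $k\ne q$, then $\E[YG]=0$ and $|\E[YG^2]|\le\sqrt{\kappa_4}$ by \eqref{m1}, so that \eqref{p1} bounds it.
\end{proof}

\subsection{Normal approximation}

\begin{prop}\label{P:approx}
One has
\begin{equation}\label{edge}
\Big|e^{t^2/2}\,\E e^{itG}-1+\frac{i\kappa_3t^3}6-\frac{\kappa_4t^4}{24}\Big|\le CK\kappa_4|t|^5,\qquad|t|\le1,
\end{equation}
and, with $H$ as in Lemma \ref{L:mom},
\begin{equation}\label{distG}
\zeta_2(G,X)\le C(|\kappa_3|+K\kappa_4),\qquad d_W(G,X)\le C(|\kappa_3|+K\kappa_4+H).
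\end{equation}
\end{prop}

\begin{proof}
Let $Y=\Gamma-1\in\CC_1\oplus\dots\oplus\CC_{2q-1}$. By \eqref{m1}, the definition of $\Gamma$ and \eqref{Qid},
\begin{equation}\label{Yfacts}
\|Y\|\le\sqrt{\kappa_4},\qquad\E[YG]=\frac{\kappa_3}2,\qquad\E[YG^2]=\frac{\kappa_4}3+\frac Q{6q}.
\end{equation}
Put $\chi(t)=\E e^{itG}$ and $w(x)=e^{itx}$. By \eqref{rho}, $\xi\rho_w=it^3\xi^4/12+O(t^4\xi^4(|G|+|\xi|))$. Since $\xi_z^2\in\CC_{\le2q-2}$, Lemma \ref{L:mult} gives
\[
\E[\xi_z^4(|G|+|\xi_z|)]\le\|\xi_z^2\|\big(\|G\xi_z^2\|+\|\xi_z\,\xi_z^2\|\big)\le CK\,\E\xi_z^4.
\]
Hence \eqref{trap} becomes
\[
\chi'(t)+t\chi(t)=-t\,\E[Ye^{itG}]-\frac{t^3Q}{12q}+O(K\kappa_4t^4).
\]
By \eqref{p1}, applied to real and imaginary parts,
\[
\E[Ye^{itG}]=e^{-t^2/2}\Big(it\,\E[YG]-\frac{t^2}2\E[YG^2]\Big)+O(K\kappa_4|t|^3).
\]
Using \eqref{Yfacts} and $Q\le4q\kappa_4$, we obtain for $|t|\le1$
\[
\big(e^{t^2/2}\chi(t)\big)'=-\frac{i\kappa_3t^2}2+\frac{\kappa_4t^3}6+O(K\kappa_4t^4),
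\]
and \eqref{edge} follows by integration.

Now let $\varphi$ and $\psi$ be as in Lemma \ref{L:stein}(ii). By \eqref{trap},
\[
\E\varphi(G)-\E\varphi(X)=-\E[Y\psi'(G)]-\frac1q\E\int\xi\rho_\psi\,d\mu.
\]
By \eqref{p2} and \eqref{Yfacts}, the first term has modulus at most $C\|\psi''\|_\infty(|\kappa_3|+K\kappa_4)$. By \eqref{rho} and Lemma \ref{L:mom}, the second is bounded both by $C\|\psi'''\|_\infty\kappa_4$ and by $C\|\psi''\|_\infty H$. This gives \eqref{distG}.
\end{proof}

\begin{rem}\label{R:scale}
Suppose instead that $0<\sigma\le1\le K$. Then $G/\sigma$ has a $(K/\sigma)$-bounded kernel, and the powers of $\sigma$ cancel in the error terms. For $0<t\le1$, \eqref{edge} gives
\begin{equation}\label{edge2}
\E e^{itG}=e^{-\sigma^2t^2/2}\Big(1-\frac{i\kappa_3t^3}6+\frac{\kappa_4t^4}{24}\Big)+O(K\kappa_4t^5).
\end{equation}
Likewise, \eqref{p1} with the odd function $w(x)=\sin(\sigma tx)$ gives
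\begin{equation}\label{cross}
|\E[R\sin(tG)]|\le CKt^3\sqrt{\kappa_4}\,\|R\|\qquad\text{if }R\in\CC_q\text{ and }\E[GR]=0.
\end{equation}
Both relations are trivial when $\sigma=0$.
\end{rem}

\section{Two-sided bounds for multiple integrals of arbitrary order}\label{S:bounds}

In this section $f$ is \emph{any} element of $L^2_s(\mu^q)$ with $q!\|f\|^2=1$, and $F=I_q(f)$.

\subsection{A substitute for the fourth cumulant}

\begin{thm}\label{T:cos}
There exists $t_q\in(0,1]$, depending only on $q$, such that
\begin{equation}\label{cos}
c\,t^4\Delta_{1/t}(f)\le\E\cos(tF)-e^{-t^2/2}\le C\,t^4\Delta_{1/t}(f),\qquad0<t\le t_q.
\end{equation}
\end{thm}

\begin{proof}
Put $M=1/t$ and let $1\le K\le M$. Write $G=G_K$, $R=R_K$, $\kappa_4=\kappa_4(G)$ and $\sigma^2=\E G^2=1-\|R\|^2$. The function $\phi(x)=\cos(tx)-1+t^2x^2/2$ is convex, and
\[
\E\cos(tF)-e^{-t^2/2}=\E\phi(F)-\E\phi(X)=T_1+T_2+T_3-T_4,
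\]
where
\begin{align*}
T_1&=\E\phi(G)-\E\phi(\sigma X),&T_2&=\E[\phi'(G)R],\\
T_3&=\E[\phi(G+R)-\phi(G)-\phi'(G)R],&T_4&=\E\phi(X)-\E\phi(\sigma X).
\end{align*}

\step{S1} We estimate the four terms. Since $T_1=\E\cos(tG)-e^{-\sigma^2t^2/2}$, \eqref{edge2} gives
\[
\Big|T_1-\frac1{24}e^{-\sigma^2t^2/2}\kappa_4t^4\Big|\le CK\kappa_4t^5.
\]
Since $\E[GR]=0$, we have $T_2=-t\E[R\sin(tG)]$. By \eqref{cross} and \eqref{t1},
\[
|T_2|\le Ct^4\sqrt{\kappa_4\,\theta(K)}.
\]
The derivative of $v\mapsto\E\phi(\sqrt vX)$ is $\frac{t^2}2(1-e^{-vt^2/2})$, so that
\[
0\le T_4\le t^4\|R\|^2/4\le Ct^4\theta(K).
\]
Finally, $T_3=t^2\,\E\big[R^2\int_0^1(1-u)\{1-\cos(tG+utR)\}du\big]$. For all real $x,y$,
\[
\int_0^1(1-u)\{1-\cos(x+uy)\}\,du\ge\frac12\Big(1-\Big|\int_0^12(1-u)e^{iuy}du\Big|\Big)\ge c\min(1,y^2),
\]
because the inner integral is the characteristic function of an absolutely continuous law with finite positive variance. With \eqref{t3}, we get
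\[
c\,t^4\{\Delta_M(f)-\Delta_K(f)\}\le c't^4\,\E[R^2\min(R^2,M^2)]\le T_3\le t^2\|R\|^2.
\]

\step{S2} For the upper bound, take $K=M$. Then $t^2\|R\|^2\le Ct^4\theta(M)$, and each term is at most $Ct^4\{\kappa_4+\theta(M)\}$. By \eqref{m1} and \eqref{t2}, this is at most $Ct^4\Delta_M(f)$.

\step{S3} For the lower bound, choose $a=a(q)\in(0,1)$ such that $T_1\ge c\kappa_4t^4$ whenever $Kt\le a$. For such $K$, Young's inequality gives $|T_2|\le T_1/2+Ct^4\theta(K)$. By \eqref{m1} and \eqref{t2}, $\kappa_4\ge c\Delta_K(f)-\theta(K)$. Adding the estimates, we arrive at
\begin{equation}\label{key}
\E\cos(tF)-e^{-t^2/2}\ge t^4\{c_1\Delta_M(f)-C_1\theta(K)\},\qquad1\le K\le aM,
\end{equation}
where $c_1,C_1>0$ depend only on $q$.

We are still free to choose $K$. Let $t_q$ be defined by $\log(a/t_q)=C_1/c_1$, and let $t\le t_q$. By \eqref{t3}, $\int_1^{aM}\theta(L)\,dL/L\le\Delta_M(f)/2$. Hence some $K\in[1,aM]$ satisfies
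\[
\theta(K)\le\frac{\Delta_M(f)}{2\log(aM)}\le\frac{c_1}{2C_1}\Delta_M(f).
\]
For this $K$, \eqref{key} is the desired bound.
\end{proof}

\subsection{Rates of convergence}

\begin{thm}[Two-sided bounds on a fixed chaos]\label{T:rates}
The following estimates hold, with constants depending only on $q$.
\begin{itemize}
\item[\rm(a)] $\zeta_2(F,X)\asymp\Delta(f)+|\E\sin F|\asymp\big|\E e^{it_qF}-e^{-t_q^2/2}\big|$.
\item[\rm(b)] For $d=d_W$ and for $d=d_K$,
\[
c\,\big(\Delta(f)+|\E\sin F|\big)\le d(F,X)\le C\sqrt{\Delta(f)}.
\]
\item[\rm(c)] $d_W(F,X)+\Lambda(f)\asymp A(f)+B(f)+\Lambda(f)$.
\end{itemize}
In {\rm(a)} and {\rm(b)}, $|\E\sin F|$ may be replaced by $|\E G_1^3|$, where $G_1$ is the truncation of $F$ at level one.
\end{thm}

\begin{rem}
In the Wasserstein bound of \cite[Theorem 4.2]{PSTU}, the norms $\|f\star_r^rf\|$ appear to the first power. In (c) they are squared, at the price of the term $B(f)$, and the remaining contractions are replaced by the truncated third moments $\Lambda(f)$. The sum $A(f)+B(f)$ is comparable to $\kappa_4+|\kappa_3|$ for the \emph{Gaussian} multiple integral with kernel $f$, which is the optimal rate of \cite{BBNP,NP15}. We do not know whether (c) remains true for $d_K$.
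\end{rem}

\begin{proof}[Proof of Theorem \ref{T:rates}]
Truncate at $K=1$, and write $g$, $\bar g$, $G$, $R$ for the resulting objects. Let $\sigma^2=\E G^2$, $\kappa_j=\kappa_j(G)$, $\Delta=\Delta(f)$ and $\varepsilon=\Delta+|\kappa_3|$. By Lemmas \ref{L:trunc} and \ref{L:mom},
\begin{equation}\label{small}
\kappa_4+\|R\|^2+\E|R|\le C\Delta,\qquad1-\sigma\le1-\sigma^2=\|R\|^2.
\end{equation}
Since $|\E\sin(tF)-\E\sin(tG)|\le\E|R|$ for $0<t\le1$, \eqref{edge2} gives
\begin{equation}\label{sine}
\Big|\E\sin(tF)+\frac16e^{-\sigma^2t^2/2}\kappa_3t^3\Big|\le C\Delta.
\end{equation}
Taking $t=1$, we see that $\varepsilon\asymp\Delta+|\E\sin F|$.

\step{S1} \emph{Lower bounds.} Let $t\in[t_q/2,t_q]$. By \eqref{cos}, $\E\cos(tF)-e^{-t^2/2}\ge c\Delta$. In view of \eqref{sine}, there is a small $\beta=\beta(q)>0$ such that the functions $\varphi_t(x)=\cos(tx)-\beta\operatorname{sgn}(\kappa_3)\sin(tx)$ satisfy
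\[
\E\varphi_t(F)-\E\varphi_t(X)\ge c\varepsilon.
\]
The choice $t=t_q$ gives $c\varepsilon\le|\E e^{it_qF}-e^{-t_q^2/2}|\le2\zeta_2(F,X)$. Next, average $\varphi_t$ against a fixed smooth probability density supported in $(t_q/2,t_q)$. We obtain a Schwartz function $\varphi$ with $\|\varphi'\|_\infty+\|\varphi'\|_{L^1(\R)}\le C$ and $\E\varphi(F)-\E\varphi(X)\ge c\varepsilon$. Hence $d_W(F,X)\ge c\varepsilon$ and $d_K(F,X)\ge c\varepsilon$.

\step{S2} \emph{Upper bounds.} We claim that
\begin{equation}\label{uppers}
\zeta_2(F,X)\le C\varepsilon,\qquad d_W(F,X)\le C(\varepsilon+\Lambda(f)),\qquad d_K(F,X)\le C\sqrt\Delta.
\end{equation}
If $\sigma^2<1/2$, then $\Delta\ge c$ by \eqref{small}, and the claim is trivial because the three distances are at most $2$. Assume that $\sigma^2\ge1/2$, so that $G/\sigma$ has a $\sqrt2$-bounded kernel.

Let $\|\varphi''\|_\infty\le1$. By Taylor's formula, \eqref{p2} and $\E[GR]=0$,
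\[
|\E\varphi(F)-\E\varphi(G)|\le|\E[R\varphi'(G)]|+\tfrac12\|R\|^2\le C\sqrt{\kappa_4}\,\|R\|+\tfrac12\|R\|^2\le C\Delta.
\]
Moreover, $|\E\varphi(G)-\E\varphi(\sigma X)|\le\zeta_2(G/\sigma,X)\le C\varepsilon$ by \eqref{distG}, and $|\E\varphi(\sigma X)-\E\varphi(X)|\le(1-\sigma^2)/2$. This proves the first bound in \eqref{uppers}.

By \eqref{small}, $\E|F-G/\sigma|\le C\Delta$. Also $H\le\Lambda(f)$, where $H$ is the quantity of Lemma \ref{L:mom} for the kernel $g$. The second bound thus follows from \eqref{distG}. For the third, use \eqref{kol} and Markov's inequality in
\[
d_K(F,X)\le d_K(G/\sigma,X)+\sqrt\Delta+\PP\big(|F-G/\sigma|>\sqrt\Delta\big).
\]

\step{S3} \emph{Conclusion.} For even $q$, the form $\tau(f_1,f_2,f_3)=\langle f_1\star_{q/2}^{q/2}f_2,f_3\rangle$ is symmetric on symmetric kernels, and is bounded by the product of the norms. Therefore
\[
|B(f)-B(g)|\le|3\tau(g,g,\bar g)+3\tau(g,\bar g,\bar g)+\tau(\bar g,\bar g,\bar g)|\le C\big(\sqrt{A(g)}\,\|\bar g\|+\|\bar g\|^2\big)\le C\Delta.
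\]
Together with \eqref{m2}, $H\le\Lambda(f)$ and $A(f)\le\Delta\le A(f)+\Lambda(f)$, this shows that for every $q$
\[
\varepsilon+\Lambda(f)\asymp A(f)+B(f)+\Lambda(f).
\]
Part (c) now follows from Step (S1) and \eqref{uppers}. By \eqref{compare}, it implies $d_W(F,X)\le C\sqrt\Delta$. All the other assertions are contained in Steps (S1) and (S2).
\end{proof}

\begin{cor}[Optimal fourth moment theorem]\label{C:fourth}
One has $\kappa_4(F)\asymp\Delta_\infty(f)$, the two sides being finite or infinite together. In particular $\Delta(f)\le C\kappa_4(F)$. If $\E F^4<\infty$, then
\[
\zeta_2(F,X)\le C\big(|\kappa_3(F)|+\kappa_4(F)\big).
\]
If $f$ is $K$-bounded for some $K\ge1$, then also $\zeta_2(F,X)\ge cK^{-2}\big(|\kappa_3(F)|+\kappa_4(F)\big)$.
\end{cor}

\begin{proof}
The function $24t^{-4}\{\cos(tx)-1+t^2x^2/2\}$ lies between $0$ and $x^4$, and tends to $x^4$ as $t\to0$. Letting $t\to0$ in \eqref{cos} therefore gives the first claim.

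Keep the notation of the previous proof. The first claim is homogeneous and so applies to $R$. It yields $\E R^4\le C(\|R\|^4+\Delta_\infty(\bar g))\le C\Delta_\infty(f)$. By \eqref{m1}, Lemma \ref{L:mult} and \eqref{small},
\[
|\E F^3-\E G^3|\le3\sqrt{\kappa_4(G)}\,\|R\|+3\|GR\|\,\|R\|+\|R^2\|\,\|R\|\le C\Delta_\infty(f).
\]
Thus $|\kappa_3(F)|+\kappa_4(F)\asymp|\E G^3|+\Delta_\infty(f)$. We conclude by Theorem \ref{T:rates}(a), noting that $\Delta_\infty(f)\le K^2\Delta(f)$ when $f$ is $K$-bounded.
\end{proof}

\begin{example}[\textsl{Both ends of {\rm(b)} are attained, for every $q$}]
Let $\mu$ be the Lebesgue measure on $\R$, and let $E_{ij}$ be disjoint sets of unit measure. For even $n$, put
\[
V_n=\frac1{\sqrt n}\sum_{i=1}^n(-1)^i\prod_{j=1}^q\widehat N(E_{ij})\in\CC_q.
\]
This variable is symmetric and has unit variance. Its kernel satisfies $A\le C/n$ and $B=0$, and for $k\ge1$ the only nonzero value of $h_k$ is a constant multiple of $1/n$. So $\Delta\asymp1/n$, $\Lambda\asymp n^{-1/2}$, and $\zeta_2(V_n,X)\asymp1/n$. Since $V_n$ takes its values in $n^{-1/2}\mathbb Z$, both $d_W(V_n,X)$ and $d_K(V_n,X)$ are at least $cn^{-1/2}$. They are therefore of order $\sqrt\Delta$. In particular, $\Lambda$ cannot be dropped from the upper bound in (c).

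Now let $W_n=(V_n+V'_{n^2})/\sqrt2$, where $V'_{n^2}$ is a copy of $V_{n^2}$ built on sets disjoint from those used for $V_n$. Again $\Delta\asymp1/n$, $\Lambda\asymp n^{-1/2}$ and $B=0$. In either distance, replacing $V'_{n^2}$ by an independent standard Gaussian variable $X'$ costs at most $C/n$. If $\varphi$ is $1$-Lipschitz or the indicator of a half-line, then $x\mapsto\E\varphi((x+X')/\sqrt2)$ has a second derivative bounded by $C$. Hence, for $d=d_W$ or $d_K$,
\[
d(W_n,X)\le C/n+C\zeta_2(V_n,X)\le C/n,
\]
and these distances are of order $\Delta$. Unlike that of $\zeta_2$, the orders of $d_W$ and $d_K$ are thus not determined by the orders of $A$, $B$, $\Lambda$ and $\Delta$.
\end{example}

\section{Central limit theorems}\label{S:CLT}

\begin{thm}[Lindeberg--Feller theorem on a fixed chaos]\label{T:CLT}
Fix $q\ge1$, and let $F_n=I_q(f_n)$, where $f_n\in L^2_s(\mu^q)$ and $q!\|f_n\|^2\to1$. The following conditions are equivalent as $n\to\infty$.
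\begin{itemize}
\item[\rm(I)] $F_n\stackrel{\rm law}{\longrightarrow}X$.
\item[\rm(II)] $\E\cos(tF_n)\to e^{-t^2/2}$ for one value of $t\in(0,t_q]$.
\item[\rm(III)] $\Delta(f_n)\to0$. Equivalently, $\|f_n\star_r^rf_n\|\to0$ for $r=1,\dots,q-1$, and
\[
\int_{Z^k}h_k^{f_n}\,\one_{\{h_k^{f_n}>\varepsilon\}}\,d\mu^k\to0\qquad\text{for all }\varepsilon>0\text{ and }k=1,\dots,q.
\]
\item[\rm(IV)] There are regular symmetric kernels $g_n$ such that $\|f_n-g_n\|\to0$ and $\|g_n\star_r^lg_n\|\to0$ for all $1\le r\le q$ and $0\le l\le r\wedge(q-1)$.
\item[\rm(V)] $\displaystyle\E\Big|1-\frac1q\|DF_n\|^2_{L^2(\mu)}\Big|+\E\int|DF_n|^2\min(1,|DF_n|)\,d\mu\to0$.
\end{itemize}
\end{thm}

\begin{proof}
No condition is affected if $f_n$ is multiplied by constants tending to one, so we assume that $\E F_n^2=1$. The two forms of (III) agree because, for $0<\varepsilon\le1$,
\[
\varepsilon h\one_{\{h>\varepsilon\}}\le\min(h,h^2)\le\varepsilon h+h\one_{\{h>\varepsilon\}}.
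\]
Clearly (I) implies (II), and (II) implies (III) by Theorem \ref{T:cos}.

Assume (III). Truncate $f_n$ at level one, and restrict the result to $E_n^q$, where $E_n$ is a sufficiently large set of finite measure. By Lemma \ref{L:trunc}, the regular kernels $g_n$ so obtained satisfy $\|f_n-g_n\|\to0$ and $\Delta_\infty(g_n)\to0$. Then (IV) follows from \eqref{CS}.

Assume (IV), and put $G_n=I_q(g_n)$. By \eqref{product}, $q^{-1}\|DG_n\|^2_{L^2(\mu)}-\E G_n^2$ is a fixed linear combination of multiple integrals of the kernels $g_n\star_r^lg_n$ with $1\le l\le r\wedge(q-1)$. So it tends to zero in $L^2$. Since $\Delta_\infty(g_n)\to0$, \eqref{m1} and the Cauchy--Schwarz inequality give $\E\int|DG_n|^3d\mu\to0$. Thus $G_n$ satisfies (V). The functions $x^2$ and $x^2\min(1,|x|)$ have derivatives bounded by $3|x|$, and $\E\int(DF_n-DG_n)^2d\mu=q\|F_n-G_n\|^2\to0$. Hence $F_n$ satisfies (V) as well.

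For the last implication we argue as in \cite[Theorem 3.1]{PSTU}, with a truncated Taylor remainder. If $\|\psi'\|_\infty\le1$ and $\|\psi''\|_\infty\le2$, then $|\psi(x+y)-\psi(x)-\psi'(x)y|\le2|y|\min(1,|y|)$. By \eqref{ibp} and Lemma \ref{L:stein}(ii), $d_W(F_n,X)$ is at most twice the quantity in (V). So (V) implies (I).
\end{proof}

\begin{rem}
The kernels $g_n$ in (IV) satisfy the hypotheses of \cite[Theorem 5.1]{PSTU}. Thus the sufficient condition found there becomes necessary as soon as one allows a perturbation vanishing in $L^2$. Condition (V) says that the general bound of \cite[Theorem 3.1]{PSTU}, once its cubic term is truncated, detects every CLT on a fixed chaos.
\end{rem}

\begin{example}[\textsl{Double integrals}]
If $2\|f_n\|^2\to1$, then $I_2(f_n)$ converges in law to $X$ if and only if $\|f_n\star_1^1f_n\|\to0$ and, for every $\varepsilon>0$,
\[
\int_{\{|f_n|>\varepsilon\}}f_n^2\,d\mu^2\to0\qquad\text{and}\qquad\int_{\{z:\,\|f_n(z,\cdot)\|>\varepsilon\}}\|f_n(z,\cdot)\|^2\,\mu(dz)\to0.
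\]
This should be compared with \cite[Theorem 2]{PT}.
\end{example}

The theorem of Peccati and Tudor \cite{PTu} also holds on the Poisson space without the uniform integrability required in \cite{DPb}.

\begin{cor}
Fix $q_1,\dots,q_d\ge1$. Let $F_n=(F_{n,1},\dots,F_{n,d})$ with $F_{n,i}\in\CC_{q_i}$, and assume that the covariance matrix of $F_n$ converges to $\Sigma$. Then $F_n$ converges in law to $\mathscr N(0,\Sigma)$ if and only if each $F_{n,i}$ converges in law to $\mathscr N(0,\Sigma_{ii})$.
\end{cor}

\begin{proof}
Assume that the components converge. By (IV) and \eqref{m1}, there are $G_{n,i}\in\CC_{q_i}$ with $\|F_{n,i}-G_{n,i}\|\to0$ and $\kappa_4(G_{n,i})\to0$ (take $G_{n,i}=0$ if $\Sigma_{ii}=0$). By \cite[Corollary 1.8]{DVZ}, a vector of multiple integrals of fixed orders converges in law to $\mathscr N(0,\Sigma)$ whenever its covariance matrix converges to $\Sigma$ and the fourth cumulant of each component tends to zero. Apply this to $(G_{n,1},\dots,G_{n,d})$.
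\end{proof}

\section{Application to tensor powers of Ornstein--Uhlenbeck kernels}\label{S:OU}

Let $Z=\R\times\R$ and $\mu(du,dx)=\nu(du)dx$, where $\nu$ is $\sigma$-finite and $\int u^2\nu(du)=1$. Fix $\lambda>0$, and set
\[
f_t(u,x)=\sqrt{2\lambda}\,u\,e^{-\lambda(t-x)}\one_{\{x\le t\}},\qquad\text{so that}\quad\langle f_t,f_s\rangle=e^{-\lambda|t-s|}.
\]
We consider
\[
M_T=\frac1{\sqrt{v_T}}\int_0^TI_q(f_t^{\otimes q})\,dt,\qquad v_T=q!\int_0^T\!\!\int_0^Te^{-q\lambda|t-s|}\,ds\,dt=\frac{2(q-1)!}\lambda\,T+O(1).
\]
A CLT for $M_T$, with Wasserstein rate $T^{-1/2}$, is proved in \cite[Section 7.2]{PSTU} when $\int u^4\nu(du)<\infty$. If this integral diverges, then $\E M_T^4=\infty$ for every $T$ by Corollary \ref{C:fourth}, and fourth moment bounds give no information.

\begin{thm}
Without further assumptions, $M_T\stackrel{\rm law}{\longrightarrow}X$ as $T\to\infty$. If $\int|u|^{2+\gamma}\nu(du)<\infty$ for some $\gamma\in(0,1]$, then $d_W(M_T,X)=O(T^{-\gamma/2})$.
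\end{thm}

\begin{proof}
Let $T\ge1$, and let $C'$ denote constants depending only on $q$ and $\lambda$. We have $M_T=I_q(m_T)$ with $m_T=v_T^{-1/2}\int_0^Tf_t^{\otimes q}dt$. For $1\le r\le q-1$,
\[
\|m_T\star_r^rm_T\|^2=\frac1{v_T^2}\int_{[0,T]^4}e^{-\lambda r(|t_1-t_2|+|t_3-t_4|)-\lambda(q-r)(|t_1-t_3|+|t_2-t_4|)}\,dt_1\cdots dt_4\le\frac{C'}T.
\]
Hence $A(m_T)+B(m_T)\le C'T^{-1/2}$.

Fix $1\le k\le q$ and put $U=|u_1\cdots u_k|$. By Minkowski's inequality,
\[
\sqrt{h_k^{m_T}(u_1,x_1;\dots;u_k,x_k)}\le\frac{C'U}{\sqrt T}\,b(x),\qquad b(x)=\int_0^T\prod_{i=1}^ke^{-\lambda(t-x_i)}\one_{\{x_i\le t\}}\,dt.
\]
Since $b\le1/\lambda$ and $\int_{\R^k}b(x)\,dx=T\lambda^{-k}$, we deduce that
\[
\Lambda(m_T)\le C'\sum_{k=1}^q\int_{\R^k}U^2\min\big(1,U/\sqrt T\big)\,d\nu^k.
\]
The right-hand side tends to zero by dominated convergence. Under the additional assumption it is $O(T^{-\gamma/2})$, because $\min(1,y)\le y^\gamma$. Both claims follow from Theorem \ref{T:rates}(c).
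\end{proof}

\end{document}
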